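\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Deformations of the regular representation and non-unitarizable representations with trivial commutant}
\author{Claude}
\date{Autonomous unpublished manuscript}
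\maketitle

\begin{abstract}
We prove that every countable non-amenable group has a continuum of pairwise non-similar uniformly bounded representations which have trivial commutant and no non-zero unitarizable subrepresentations or quotients. For an ICC group they belong to an entire analytic deformation of the regular representation, whose other members along the real axis are irreducible and unitary. As applications, we characterize co-amenable subgroups by unitarizability and amenable groups by rigidity of unitary representations.
\end{abstract}

\section{Introduction}

Let $\pi$ be a representation of a discrete group $G$ on a complex Hilbert space. It is \emph{uniformly bounded} if $|\pi|=\sup_g\|\pi(g)\|$ is finite, and \emph{unitarizable} if it is similar to a unitary representation. We write $\Hom(\pi,\sigma)$ for the space of bounded operators $X$ such that $X\pi(g)=\sigma(g)X$ for all $g\in G$, and say that $\pi$ has \emph{trivial commutant} if $\Hom(\pi,\pi)=\C 1$.

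Uniformly bounded representations of amenable groups are unitarizable \cite{Day,Dix}, and Dixmier asked whether this characterizes amenability. Using a criterion of Epstein and Monod \cite{EM}, Osin \cite{Osi} found the first groups without non-abelian free subgroups that have non-unitarizable uniformly bounded representations. His main example is a finitely generated torsion group. Monod and Ozawa \cite{MO} added wreath products and certain Burnside groups. Finally, a recent preprint of OpenAI \cite{OA1} solves Dixmier's problem for discrete groups: for every $\e>0$, every non-amenable group has a non-unitarizable representation with $|\pi|\le 1+\e$.

All these arguments produce representations of the form
$$
\begin{pmatrix}\sigma&D\\0&\sigma\end{pmatrix},
$$
where $\sigma$ is unitary and $D$ is a non-inner derivation. Such a representation has a unitary subrepresentation, a unitary quotient, and a non-trivial commutant. Much more is true for $SL_2(\mathbb R)$ \cite{EhM,KS} and for free groups \cite{PS}. There one has analytic families of uniformly bounded representations which are not assembled from unitary ones. In particular, Pytlik and Szwarc \cite{PS} deformed the regular representation of the free group of infinite rank into pairwise inequivalent irreducible representations. (For a recent study of deformations of the regular representation from the point of view of $L^2$-cohomology, see \cite{GT}.) These families are built from the geometry of the group, which suggests the following question.

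\begin{prob}
Does every countable non-amenable group have a uniformly bounded representation on a non-zero space without non-zero unitarizable subrepresentations or quotients?
\end{prob}

We show that it does.

\begin{thm}\label{main}
Let $G$ be a countable non-amenable group and let $\e>0$. Then $G$ has a continuum of pairwise non-similar representations $\pi$ on a separable Hilbert space such that $|\pi|\le 1+\e$, the commutant of $\pi$ is trivial, and $\Hom(\pi,\sigma)=0$ and $\Hom(\sigma,\pi)=0$ for every unitary representation $\sigma$ of $G$.
\end{thm}

This applies, for instance, to the torsion groups of \cite{Osi}. It follows from a more precise result, which provides an analogue of the Pytlik--Szwarc family without any geometric assumption. Recall that a non-trivial group is \emph{ICC} if all its non-trivial conjugacy classes are infinite. A subgroup $H\le G$ is \emph{co-amenable} if $G/H$ carries a $G$-invariant mean. Thus one may take $H=\{1\}$ below whenever $G$ is non-amenable. We denote the right regular representation by $\rho$.

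\begin{thm}\label{family}
Let $G$ be a countable ICC group, $H$ a subgroup which is not co-amenable, and $\e>0$. There exist uniformly bounded representations $\pi_z$, $z\in\C$, of $G$ on $\ell^2(G)$ with the following properties.
\begin{enumerate}
\item[(a)] The map $z\mapsto\pi_z$ is an entire function with values in the Banach space $\ell^\infty(G,B(\ell^2(G)))$. Moreover, $\pi_0=\rho$ and $\sup_g\|\pi_z(g)-\rho(g)\|<\e$ for $|z|\le 1$.
\item[(b)] $\pi_z(g)^*=\pi_{\bar z}(g^{-1})$ for all $g\in G$, and $\pi_z(h)=\rho(h)$ for all $h\in H$.
\item[(c)] $\Hom(\pi_z,\pi_w)=0$ for $z\ne w$, and $\Hom(\pi_z,\pi_z)=\C1$ for $z\ne 0$.
\item[(d)] For real $z\neq 0$, the representation $\pi_z$ is unitary and irreducible. For non-real $z$, we have $\Hom(\pi_z,\sigma)=0$ and $\Hom(\sigma,\pi_z)=0$ for every unitary $\sigma$.
\end{enumerate}
\end{thm}

The proof starts from the method of \cite{OA1}, which gives operators on $\ell^2(G)\otimes\C^k$ that almost commute with $G$. There the multiplicity $k$ tends to infinity as the error tends to zero. The main new step is to bring the multiplicity down to one. For this we compress to a narrow spectral subspace of a unitary in free position, provided by a refinement of a theorem of Popa \cite{Pop}. The family is then obtained by approximation by conjugation, a method which comes from smooth dynamics \cite{AK,FH}.

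The assumption on $H$ in Theorem \ref{family} cannot be weakened. In fact, we obtain a relative version of the theorem of \cite{OA1}.

\begin{cor}\label{coam}
A subgroup $H$ of a countable group $G$ is co-amenable if and only if every uniformly bounded representation of $G$ which is unitary on $H$ is unitarizable.
\end{cor}

Following Burger, Ozawa, and Thom \cite[Section 4]{BOT}, call a unitary representation $\pi$ \emph{rigid} if every unitary representation $\sigma$ on the same space with $\sup_g\|\pi(g)-\sigma(g)\|$ small enough is equivalent to $\pi$. As explained there, all unitary representations of amenable groups are rigid, while the regular representation of the free group of infinite rank is not. Real values of $z$ in Theorem \ref{family} give the following.

\begin{cor}\label{rigid}
A countable group is amenable if and only if all its unitary representations are rigid. A countable ICC group is amenable if and only if its regular representation is rigid.
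\end{cor}

\section{Operators almost commuting with the regular representation}

Throughout this section, $G$ and $H$ are as in Theorem \ref{family}. Let $u_g\delta_h=\delta_{gh}$ and $\rho(g)\delta_h=\delta_{hg^{-1}}$, and put $\delta=\delta_1$. The operators $u_g$ generate the von Neumann algebra $M=\rho(G)'$, which has the faithful trace $\tau(b)=\langle b\delta,\delta\rangle$. We keep the notation $\rho$ for the representation $\rho\otimes 1$ on $\ell^2(G)\otimes\C^k$. Its commutant is $\cN=M\otimes M_k(\C)$. The normalized trace $\tau\otimes\tr$ on $\cN$ is again denoted by $\tau$. By $\cA\subset\cN$ we denote the linear span of the \emph{monomials} $u_g\otimes\beta$.

Let $\iota_g\colon\C^k\to\ell^2(G)\otimes\C^k$ be the map $\xi\mapsto\delta_g\otimes\xi$. For a bounded operator $E$ on $\ell^2(G)\otimes\C^k$, set
$$
\osc(E)=\sup_{g\in G}\|E\rho(g)-\rho(g)E\|,\qquad \|E\|_\loc=\sup_{g\in G}\|E\iota_g\|.
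$$
We say that $E$ has \emph{finite propagation} if there is a finite set $F\subset G$ such that $\iota_{g'}^*E\iota_g=0$ unless $g'\in Fg$. The norm closure of the set of such operators is a $C^*$-algebra $\cR$ containing $\cA$. We call $E$ \emph{admissible} if it is self-adjoint and commutes with $\rho(H)$.

Let $\mu$ be the semicircle law on $[-2,2]$. Its orthonormal polynomials are given by $P_0=1$, $P_1(t)=t$, and $P_{d+1}(t)=tP_d(t)-P_{d-1}(t)$. We will use the continuous function $\psi(t)=\exp\big(2\pi i\,\mu((-\infty,t])\big)$ on $\mathbb R$, which satisfies $\int\psi^n\,d\mu=0$ for all integers $n\ne0$.

The construction in our first lemma, a sparse orientation of edges combined with random rank one weights, is taken from \cite{OA1}. It develops the row and column splitting used in \cite{BF,EM}. We run it on $G/H$ and, as in \cite{OA2}, use two-sided bounds for the weights. This makes the resulting operator almost isometric.

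\begin{lem}\label{frames}
For every $\e>0$, there exist $k>\e^{-2}$, a unitary $v\in\cN\cap\cR$, and an admissible operator $B\in\cR$ such that
$$
\|B\|\le 2,\qquad \osc(B)\le\e,\qquad \|B\|_\loc\le\e,\qquad \|(1-B)v\|_\loc\le\e .
$$
\end{lem}

\begin{proof}
The representation $\lambda$ of $G$ on $\ell^2(G/H)$ has no almost invariant vectors. Hence there is a finite symmetric set $S\ni 1$ with $\|\sum_{s\in S}\lambda(s)\|=\kappa|S|$, where $0<\kappa<1$. Let $s_1,\ldots,s_n$, $n=|S|^l$, be all products of $l$ elements of $S$, listed with multiplicities. Put
$$
r=\lceil\kappa^ln\rceil,\qquad k=\lceil\sqrt{rn}\,\rceil,\qquad \gamma=\sqrt{k/(2n)}.
$$
Then $\|\sum_i\lambda(s_i)\|\le r$. As $l\to\infty$, we have $k\to\infty$, $\gamma\to0$, and $r\log(2n)/k\to0$. All asymptotic notation in this proof refers to $l\to\infty$ and to the operator norm.

Let $I=\{\pm1,\ldots,\pm n\}$ and $s_{-i}=s_i^{-1}$. We regard $(x,i)$ and $(s_ix,-i)$ as the two halves of an edge of a multigraph with vertex set $G/H$. A finite set of vertices $F$ spans $\langle\sum_{i=1}^n\lambda(s_i)1_F,1_F\rangle\le r|F|$ edges. We apply Hall's marriage theorem, with $r$ copies of each vertex. It allows us to select one half of every edge so that at most $r$ half-edges are selected at each vertex. On $\ell^2(G)\otimes\C^I$, let $a$ be the projection onto the closed span of those $\delta_g\otimes e_i$ for which $(gH,i)$ is selected, and let $\Sigma(\delta_g\otimes e_i)=\delta_{s_ig}\otimes e_{-i}$. Then $a$ commutes with $\rho(H)$, the self-adjoint unitary $\Sigma$ commutes with $\rho(G)$, and $\Sigma a=(1-a)\Sigma$.

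Recall that for an $N\times d$ matrix of independent random signs, $d\le N$, all singular values lie within $C(\sqrt d+t)$ of $\sqrt N$ with probability at least $1-2e^{-t^2}$, where $C$ is an absolute constant \cite[Theorem 4.6.1]{Ver}. Apply this to a $2n\times k$ matrix with $t^2=2$, and to the transposes of all its $r\times k$ submatrices with $t^2=r\log(2n)+2$. The total probability of failure is at most $4e^{-2}<1$. After dividing by $\sqrt k$, we obtain an operator $L\colon\C^k\to\C^I$ which, when tensored with the identity of $\ell^2(G)$, satisfies
\begin{equation}\label{rip}
\gamma^2L^*L=1+o(1),\qquad cLL^*c=c+o(1).
\end{equation}
Here $c$ is any coordinate projection retaining at most $r$ coordinates over each $g\in G$, and the estimate is uniform in $c$. In particular, $\|cL\|^2\le2$ for large $l$.

Let $W=\gamma L^*a\Sigma L$. This operator has finite propagation and commutes with $\rho(H)$, and $T=W+W^*=\gamma L^*\Sigma L$ belongs to $\cA$. By (\ref{rip}),
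$$
W^*W=\gamma^2L^*\Sigma(aLL^*a)\Sigma L=\gamma^2L^*(1-a)L+o(1)=1+o(1).
$$
The range of $\Sigma aL\iota_g$ is supported on at most $r$ coordinates. Therefore $\|W^*\|_\loc\le2\gamma$. If $a'=\rho(g)a\rho(g)^{-1}$, then
$$
(a-a')\Sigma=a(1-a')\Sigma-a'(1-a)\Sigma=a\Sigma a'-a'\Sigma a,
$$
and hence $\osc(W)\le4\gamma$.

Put $B=WW^*$ and $v=\psi(T)$. For large $l$, only the last inequality of the lemma remains to be checked. The relations $W^*W=1+o(1)$ and $W^*\iota_g=o(1)$ give $P_d(T)\iota_g=W^d\iota_g+o(1)$ by induction on $d$, uniformly in $g$. Since $(1-B)W=o(1)$ and $B\iota_g=o(1)$, we get
$$
(1-B)P(T)\iota_g=\Big(\int P\,d\mu\Big)\iota_g+o(1)
$$
for every polynomial $P$. As $\|T\|\le3$ for large $l$, this extends to continuous functions. Taking $\psi$ in place of $P$ finishes the proof.
\end{proof}

Our next goal is to find a unitary in free position with respect to $\cN$, on whose reduced words every $E\in\cR$ is bounded by $\|E\|_\loc$. Here we use the ICC condition. Consider words in the alphabet $G\cup\{t_1^{\pm1},\ldots,t_m^{\pm1}\}$. We call such a word \emph{simple} if each of the $2m$ letters $t_j^{\pm1}$ occurs in it at most once. For example, the commutator of $t_1$ and $t_2$ is simple.

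\begin{lem}\label{words}
For every finite $F\subset G$ and every $m$, there exist $g_1,\ldots,g_m\in G$ with the following property. If a simple word of length at most $m$ with constants from $F$ is non-trivial in the free product $G*\langle t_1\rangle*\cdots*\langle t_m\rangle$, then it remains non-trivial in $G$ after the substitution $t_j\mapsto g_j$.
\end{lem}

\begin{proof}
Suppose that $g_1,\ldots,g_{j-1}$ have been chosen so that this holds for words involving only $t_1,\ldots,t_{j-1}$. Consider a word which also involves $t_j$. If it contains only one of the letters $t_j^{\pm1}$, it forbids a single value of $g_j$. Otherwise it has the form $w_1t_j^{\pm1}w_2t_j^{\mp1}w_3$. If $w_2$ is trivial in the free product, the inductive assumption applies to $w_1w_3$ and nothing is forbidden. If not, the value of $w_2$ in $G$ is non-trivial by induction. The forbidden set is then empty or a coset of the centralizer of this value, which has infinite index. By Neumann's lemma \cite{Neu}, a group is not a finite union of cosets of subgroups of infinite index. So a suitable $g_j$ exists.
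\end{proof}

Fix $k$ and a non-principal ultrafilter $\omega$ on $\mathbb N$. Let $\cN_m=L^\infty(U(k)^m)\bar\otimes\cN$. We think of its elements as random elements of $\cN$, and equip it with the trace $\mathbb E\tau$, where the expectation is taken with respect to the Haar measure. Let $\cP\supset\cN$ be the tracial ultraproduct of the algebras $\cN_m$, and let $\cK\supset L^2(\cP)$ be the Hilbert space ultraproduct of the spaces $L^2(\cN_m)$. The map $b\mapsto b\iota_1$ identifies $L^2(\cN)$ with the space of operators $\C^k\to\ell^2(G)\otimes\C^k$ with the normalized Hilbert--Schmidt norm. Thus every bounded operator $E$ on $\ell^2(G)\otimes\C^k$ acts by composition on $L^2(\cN)$, and hence on $L^2(\cN_m)$ and on $\cK$. For $E\in\cN$ this action is left multiplication.

Given a unitary $y\in\cP$, let $\cY\subset L^2(\cP)$ be the closed span of the products
\begin{equation}\label{reduced}
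y^{n_1}b_1y^{n_2}b_2\cdots y^{n_t}b_t,\qquad t\ge1,\quad n_i\ne0,\quad b_i\in\cN,\quad \tau(b_i)=0\ \text{ for } i<t.
\end{equation}
Part (1) of the next lemma says that $y$ is a Haar unitary free from $\cN$. The existence of such unitaries in ultrapowers is due to Popa \cite{Pop}. To obtain part (2) as well, we construct $y$ by the moment method of the free central limit theorem (see \cite{Spe,VDN}).

\begin{lem}\label{free}
There exists a unitary $y\in\cP$ such that
\begin{enumerate}
\item[(1)] $\cY$ is orthogonal to $\cN$;
\item[(2)] $\|E\zeta\|\le\|E\|_\loc\|\zeta\|$ for all $E\in\cR$ and $\zeta\in\cY$.
\end{enumerate}
\end{lem}

\begin{proof}
Exhaust $G$ by finite sets $F_1\subset F_2\subset\cdots$. For each $m$, take $g_1,\ldots,g_m$ given by Lemma \ref{words} for $F_m$. Let $c_1,\ldots,c_m$ be the coordinates on $U(k)^m$. Put $z_j=u_{g_j}\otimes c_j$, $z_{-j}=z_j^*$, $t_{-j}=t_j^{-1}$, and
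$$
s_m=(2m)^{-1/2}\sum_{0<|j|\le m}z_j\in\cN_m.
$$
Let $\cF=\bigoplus_{d\ge0}\cA^{\otimes(d+1)}$ be the algebraic direct sum, with the inner product induced by $\tau$. The algebra $\cA$ acts on the first tensor factor by left multiplication. Let $\Lambda\zeta=1\otimes\zeta$. Then $\Lambda^*(b_0\otimes\zeta)=\tau(b_0)\zeta$, and $\Lambda^*$ vanishes on the summand $d=0$. Define linear maps $V_m\colon\cF\to\cN_m$ by
\begin{equation}\label{wick}
V_m(b_0\otimes\cdots\otimes b_d)=(2m)^{-d/2}\sum b_0z_{j_1}b_1\cdots z_{j_d}b_d,
\end{equation}
where the sum runs over all tuples with $|j_1|,\ldots,|j_d|$ distinct.

The distribution of $(c_1,\ldots,c_m)$ does not change when one $c_j$ is multiplied by a scalar of modulus one. So an expression which is homogeneous of non-zero degree in some $c_j$ has expectation zero, where $c_j^*$ is counted with degree $-1$. For instance, in the expansion of $\|V_m(b_0\otimes\cdots\otimes b_d)\|_{2p}^{2p}$, $p\in\mathbb N$, a term can be non-zero only if every absolute value of an index occurring in it occurs at least twice. There are $O(m^{pd})$ such terms. Hence, for each $\zeta\in\cF$, the sequence $V_m(\zeta)$ is bounded in every $L^p$-norm, $p<\infty$. This includes $s_m=V_m(1\otimes1)$.

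\smallskip
\emph{Step 1: inner products.} Let $Q$ have finite propagation with corresponding finite set $F$. Consider two tensors of monomials $b_i=u_{h_i}\otimes\beta_i$, $0\le i\le d$, and $b_i'=u_{h_i'}\otimes\beta_i'$, $0\le i\le d'$. Let $\xi$ and $\xi'$ be summands of the corresponding sums (\ref{wick}), with tuples $(j_i)$ and $(j_i')$. Suppose that $\langle Q\xi,\xi'\rangle\ne0$ in $L^2(\cN_m)$. Comparing degrees, we see that $d=d'$ and that the two tuples differ by a permutation. Therefore, for each $f\in F$, the word
$$
(h_0't_{j_1'}h_1'\cdots t_{j_d'}h_d')^{-1}\,f\,(h_0t_{j_1}h_1\cdots t_{j_d}h_d)
$$
is simple. For some $f\in F$ its value in $G$ is trivial. If $m$ is large, it is then trivial in the free product, which forces $j_i=j_i'$ and $h_i=h_i'$ for all $i\ge1$. In that case we integrate over $c_{|j_d|},\ldots,c_{|j_1|}$ in turn, using $\mathbb E(c\beta c^*)=\mathbb E(c^*\beta c)=\tr(\beta)1$. This gives
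\begin{equation}\label{inner}
\langle Q\xi,\xi'\rangle=\tr\big(\beta_0'^*\,\iota_{h_0'g}^*Q\iota_{h_0g}\,\beta_0\big)\prod_{i=1}^d\tau(b_i'^*b_i),
\end{equation}
where $g$ is the value of $t_{j_1}h_1\cdots t_{j_d}h_d$.

Taking $Q=1$, we see that $V=(V_m)\colon\cF\to\cK$ is an isometry. Now let $E$ have finite propagation and take $Q=E^*E$, $b_0=b_0'=1$. Let $d\ge1$ vary and let $b_1,\ldots,b_d$ run through an orthonormal basis of $\cA$ consisting of monomials. By (\ref{inner}), the vectors $EV(1\otimes b_1\otimes\cdots\otimes b_d)$ are pairwise orthogonal and have norm at most $\|E\|_\loc$. Thus
\begin{equation}\label{locbound}
\|EV(\Lambda\zeta)\|\le\|E\|_\loc\|V(\Lambda\zeta)\|,\qquad\zeta\in\cF.
\end{equation}
By continuity, this holds for all $E\in\cR$.

\smallskip
\emph{Step 2: multiplication by $s_m$.} We claim that for every $\zeta\in\cF$,
\begin{equation}\label{rec}
\|s_mV_m(\zeta)-V_m((\Lambda+\Lambda^*)\zeta)\|_2\to0.
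\end{equation}
We may assume that $\zeta=b_0\otimes\cdots\otimes b_d$ is a tensor of monomials as above, and that either $b_0=1$ or $\tau(b_0)=0$. We have $s_mV_m(\zeta)=V_m(\Lambda\zeta)+\sum_{i=1}^d(R_i^++R_i^-)$, where
$$
R_i^\pm=(2m)^{-(d+1)/2}\sum z_{\pm j_i}b_0z_{j_1}b_1\cdots z_{j_d}b_d
$$
and the sum is over the same tuples as in (\ref{wick}). If only $O(m^d)$ pairs of summands of such a sum are non-orthogonal, its normalized $L^2$-norm is $O(m^{-1/2})$. This is the case for $R_i^+$, since the degrees determine the tuple up to a permutation.

In $R_i^-$, the degrees determine the indices other than $j_i$ up to a permutation. So there are $O(m^d)$ non-orthogonal pairs with $|j_i|=|j_i'|$. Consider a non-orthogonal pair with $|j_i|\ne|j_i'|$. The corresponding words $w$ and $w'$ have the same value in $G$, and $w'^{-1}w$ is simple. Hence $w=w'$ in the free product if $m$ is large. The word $w'$ does not involve $t_{j_i}^{\pm1}$, so these two letters must cancel in $w$. This forces $i=1$ and $h_0=1$. If $\tr(\beta_0)=0$, integration over $c_{|j_1|}$ shows that the pair is orthogonal after all. Thus all terms $R_i^\pm$ tend to zero, except for $R_1^-$ when $b_0=1$. In that case $R_1^-=(1-\frac{d-1}m)V_m(\Lambda^*\zeta)$. This proves (\ref{rec}).

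\smallskip
\emph{Step 3: the unitary.} The sequence in (\ref{rec}) is bounded in every $L^p$, $p<\infty$, so by interpolation it tends to zero in every such $L^p$. By H\"older's inequality, we may therefore iterate (\ref{rec}) and the identity $bV_m(\zeta)=V_m(b\zeta)$, $b\in\cA$. Note that $\Lambda^*b\Lambda=\tau(b)1$, and that $P_d(\Lambda+\Lambda^*)\zeta=\Lambda^d\zeta$ whenever $\Lambda^*\zeta=0$. It follows that
\begin{equation}\label{cheb}
\big(P_{d_1}(s_m)b_1\cdots P_{d_t}(s_m)b_t\big)_m=V(\Lambda^{d_1}b_1\cdots\Lambda^{d_t}b_t)\in V(\Lambda\cF)
\end{equation}
in $\cK$, provided $d_i\ge1$, $b_i\in\cA$, and $\tau(b_i)=0$ for $i<t$. Since $V$ is an isometry and is the identity on $\cA$, the space $V(\Lambda\cF)$ is orthogonal to $\cN$. In particular, the moments of $s_m$ converge to those of $\mu$ along $\omega$. Consequently, $\lim_\omega\|f(s_m)\|_p=\|f\|_{L^p(\mu)}$ for every $p<\infty$ and every continuous $f$ of polynomial growth.

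Let $y=(\psi(s_m))_m$. For $n\ne0$, the function $\psi^n$ is a uniform limit on $[-2,2]$ of linear combinations of $P_1,P_2,\ldots$. By the Kaplansky density theorem, every element of $\cN$ is a limit in all $L^p$, $p<\infty$, of elements of $\cA$ with the same trace. Now H\"older's inequality shows that each product (\ref{reduced}) is a limit in $\cK$ of linear combinations of vectors (\ref{cheb}). Thus $\cY$ lies in the closure of $V(\Lambda\cF)$. This gives (1), and (\ref{locbound}) gives (2).
\end{proof}

We can now remove the multiplicity.

\begin{thm}\label{scalar}
For every non-zero projection $p\in M$, every positive integer $d$, and every $\eta>0$, there exist projections $q_1,\ldots,q_d\in M$ with sum $p$ and an admissible operator $\Pi=p\Pi p$ on $\ell^2(G)$ such that $\|\Pi\|\le16$, $\osc(\Pi)<\eta$, and
$$
\|\Pi q_j\delta-d^{-1}p\delta\|<\eta,\qquad j=1,\ldots,d.
$$
\end{thm}

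\begin{proof}
The idea is as follows. On functions of the unitary $U=vy$, the operator $B$ behaves like the Riesz projection. Hence $U^*BU-B$ behaves like the projection onto the constants. A spectral subspace of $U$ corresponding to an arc of measure $t\le1/k$ fits into one copy of $\ell^2(G)$. Compressing to it multiplies the projection onto the constants by $t$. However, $U-1$ is of order $t$ on this subspace, so the commutators with $\rho(G)$ shrink by the same factor.

Let $\e>0$ satisfy $33\e\sqrt d<\eta$. Take $k$, $v$, $B$ from Lemma \ref{frames} and then $y$ from Lemma \ref{free}. We have
\begin{equation}\label{inout}
\|B\xi\|\le\e\|\xi\|\quad(\xi\in\cY),\qquad\|(1-B)\xi\|\le\e\|\xi\|\quad(\xi\in v\cY).
\end{equation}
Put $U=vy$, $e=p\otimes e_{11}\in\cN$, $t=\tau(e)=\tau(p)/k<\e^2$, and $e^\circ=e-t$. Let $\cZ\subset L^2(\cP)$ be the closed span of $1$ and of all alternating products of $e^\circ$ and non-zero powers of $U$ that begin with $e^\circ$. We claim that
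\begin{equation}\label{signs}
U^n\cZ\subset v\cY\quad(n>0),\qquad U^n\cZ\subset\cY\quad(n<0).
\end{equation}
Indeed, $\cY$ contains every product $y^{\nu_1}b_1\cdots y^{\nu_l}b_l$ with $l\ge1$, $\nu_i=\pm1$, and $b_i\in\cN$, in which $\tau(b_i)=0$ whenever $i<l$ and $\nu_i\ne\nu_{i+1}$. To see this, split every other $b_i$ into its scalar part and its part of trace zero. When we expand the products in (\ref{signs}), the sign of the exponent of $y$ changes only across $e^\circ$ or $v^*e^\circ v$, and both have trace zero. This proves the claim.

Since $\cY$ and $v\cY$ are orthogonal to $\cN$, (\ref{signs}) shows that $U$ is a Haar unitary free from $e$. By freeness, the subspaces $U^n\cZ$, $n\in\mathbb Z$, are pairwise orthogonal. So for $\zeta\in\cZ$ and $f\in L^2(\mathbb T)$, the vector $f(U)\zeta=\sum_n\hat f(n)U^n\zeta$ is well defined and has norm $\|f\|_2\|\zeta\|$.

Let $J\subset\mathbb T$ be the arc of normalized measure $t$ centered at $1$, and let $q=1_J(U)$. Recall that free projections $e_1,e_2$ satisfy $\tau(e_1\wedge e_2)=\max\{\tau(e_1)+\tau(e_2)-1,0\}$ (see \cite[Section 3.6]{VDN}). Thus $e\wedge(1-q)=q\wedge(1-e)=0$, and the partial isometry $w\in\cP$ in the polar decomposition of $qe$ satisfies $w^*w=e$ and $ww^*=q$.

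The unital algebra generated by $e$ and $q$ is spanned by $1$ and the alternating products of $e^\circ$ and $q-t$. Since $q(q-t)=(1-t)q$, multiplication by $q$ on the left maps this algebra into the closed subspace $q\cZ$. Hence $w=q\zeta$ for some $\zeta\in\cZ$. Comparing norms gives $\|\zeta\|=1$. Note also that $w^*\zeta=w^*q\zeta=e$.

Let $P_+$ be the projection of $L^2(\mathbb T)$ onto the closed span of $z^n$, $n\ge1$. If $f$ is bounded and vanishes outside $J$, then $f(U)w=f(U)\zeta$. Treating positive, negative, and zero frequencies separately, we deduce from (\ref{inout}) and (\ref{signs}) that
\begin{equation}\label{riesz}
\|Bf(U)w-(P_+f)(U)\zeta\|\le2\e\|f\|_2+2|\hat f(0)|\le4\e\sqrt t\,\|f\|_\infty.
\end{equation}
Put $\varphi_1(z)=(z+1)/2$ and $\varphi_2(z)=(z-1)/t$. Then $|\varphi_1|\le1$ and $|\varphi_2|\le4$ on $J$, and
\begin{equation}\label{rankone}
\bar\varphi_1P_+(\varphi_2f)+\bar\varphi_2P_+(\varphi_1f)=t^{-1}\big(\bar zP_+(zf)-P_+f\big)=t^{-1}\hat f(0).
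\end{equation}

Divide $J$ into $d$ equal arcs with indicator functions $f_1,\ldots,f_d$. The projections $w^*f_j(U)w\in\cP$ have sum $e$. Represent them by projections $q_{j,m}\in\cN_m$ with $\sum_jq_{j,m}=e$. Represent $\varphi_i(U)w$ by elements $w_{i,m}\in\cN_me$ with $\|w_{1,m}\|\le1$ and $\|w_{2,m}\|\le4$. Consider the random operator
$$
\Pi_m=w_{1,m}^*Bw_{2,m}+w_{2,m}^*Bw_{1,m}.
$$
Almost surely, it is admissible and satisfies $\Pi_m=e\Pi_me$, $\|\Pi_m\|\le16$, and $\osc(\Pi_m)\le8\e$, because $\cN$ commutes with $\rho(G)$.

The sequence $w_{i,m}q_{j,m}$ represents $(\varphi_if_j)(U)w$. By (\ref{riesz}) and (\ref{rankone}), the vector $(\Pi_mq_{j,m})_m\in\cK$ lies within $32\e\sqrt t$ of $t^{-1}\hat f_j(0)\,w^*\zeta=d^{-1}e$. We now identify the range of $e$ with $p\ell^2(G)$ and $e\cN e$ with $pMp$. This multiplies $L^2$-norms by $\sqrt k$. Since $kt\le1$, we obtain
$$
\lim_{m\to\omega}\mathbb E\sum_{j=1}^d\|\Pi_mq_{j,m}\delta-d^{-1}p\delta\|^2\le d(32\e)^2<\eta^2.
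$$
It remains to choose a suitable $m$ and a suitable point of $U(k)^m$.
\end{proof}

\section{Non-unitarizable representations with trivial commutant}

We keep the assumptions on $G$ and $H$ until the end of the proof of Theorem \ref{family}. From now on all operators act on $\ell^2(G)$. We first construct an arbitrarily small deformation of $\rho$ whose parameter can be read off from one element of the group algebra.

\begin{lem}\label{signal}
Let $p\in M$ be a non-zero projection, $R\ge1$, and $\eta>0$. There exist an admissible operator $A=pAp$ and a self-adjoint contraction $x\in\rho(\C G)$ such that
\begin{enumerate}
\item[(1)] $\|e^{izA}\rho(g)e^{-izA}-\rho(g)\|<\eta$ for all $g\in G$ and $|z|\le1/\eta$;
\item[(2)] $\|x\delta\|<\eta$;
\item[(3)] $\|e^{izA}xe^{-izA}p\delta-\sin(z/R)\,p\delta\|<\eta$ for $|z|\le R$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with a finite dimensional model. Fix $n$ with $2/\sqrt n<\eta$. Let $D$ be the algebra of functions on $\{\pm1\}^n$, with the inner product given by the uniform probability measure. Let $r_1,\ldots,r_n$ be the coordinate functions and $\varphi=(r_1+\cdots+r_n)/n$. We view $D$ as $(\C^2)^{\otimes n}$, where the $j$th factor has basis $1,r_j$. Multiplication by $r_j$ acts on this factor by the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $Y=\frac12\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$ we have
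$$
e^{izY}\begin{pmatrix}0&1\\1&0\end{pmatrix}e^{-izY}=\begin{pmatrix}\sin z&\cos z\\\cos z&-\sin z\end{pmatrix}.
$$
Let $A_0$ be the sum of the $n$ copies of $Y/R$ acting on the tensor factors, and let $x_0$ be multiplication by $\varphi$. Then
\begin{equation}\label{model}
e^{izA_0}x_0e^{-izA_0}1=\sin(z/R)\,1+\cos(z/R)\,\varphi.
\end{equation}

Apply Theorem \ref{scalar} with $d=2^n$ and a small error $\e$. Below, the implied constants may depend on $p$, $n$, $R$, and $\eta$, but not on $\e$. The projections $q_j$ define a unital $*$-homomorphism $\theta\colon D\to pMp$. Writing $\Theta f=\theta(f)\delta$, we have
\begin{equation}\label{mean}
\Pi\Theta f=\langle f,1\rangle\,p\delta+O(\e\|f\|_\infty),\qquad f\in D.
\end{equation}
Since $\Pi$ is self-adjoint, we may compute $\langle\Pi\Theta f,\Theta1\rangle$ in two ways. This gives $\tau(\theta(f))=\langle f,1\rangle\tau(p)+O(\e\|f\|_\infty)$. In particular, $\|\Theta\varphi\|^2\le1/n+O(\e)$.

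Let $\chi,\chi'$ run through the characters of $\{\pm1\}^n$, which form a real orthonormal basis of $D$. Set
$$
A=\sum_{\chi,\chi'}\langle A_0\chi',\chi\rangle\,\theta(\chi)\Pi\theta(\chi').
$$
Then $A=pAp$ is admissible, $\|A\|=O(1)$, and $\osc(A)=O(\e)$. This implies (1) for small $\e$. By (\ref{mean}), $A\Theta=\Theta A_0+O(\e)$. Hence $e^{izA}\Theta=\Theta e^{izA_0}+O(\e)$ for $|z|\le R$.

Let $x\in M'=\rho(G)''$ be right multiplication by $\theta(\varphi)$. It is a self-adjoint contraction, $x\delta=\Theta\varphi$, and $x\Theta=\Theta x_0$. Since $|\cos(z/R)|<2$ for $|z|\le R$, we obtain (2), and (3) follows from (\ref{model}), provided $\e$ is small. Finally, by the Kaplansky density theorem, $x$ is a strong limit of self-adjoint contractions from $\rho(\C G)$. The convergence is uniform on compact sets of vectors, so one of these contractions also satisfies (2) and (3).
\end{proof}

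Let $\cX$ be the Fr\'echet space of entire functions $z\mapsto\pi_z$ with values in $\ell^\infty(G,B(\ell^2(G)))$, with the topology of uniform convergence on compact sets. We regard $\rho$ as a constant function in $\cX$. Let $\mathcal S$ be the group of all functions $S(z)=e^{izA_1}\cdots e^{izA_n}$, where $n\ge1$ and $A_1,\ldots,A_n$ are admissible. Each $S\in\mathcal S$ defines a family $\pi^S\in\cX$ by
$$
\pi^S_z(g)=S(z)\rho(g)S(z)^{-1}.
$$

We consider triples $(X,z,w)\in B(\ell^2(G))\times\C\times\C$, with the weak operator topology on the first factor. A triple is \emph{bad} if $z\ne0$ and either $X\notin\C1$ or $(z-w)X\ne0$. A family $\pi\in\cX$ \emph{avoids} a set $\cC$ of triples if there is no $(X,z,w)\in\cC$ with $X\in\Hom(\pi_z,\pi_w)$.

\begin{lem}\label{avoid}
For every compact set $\cC$ of bad triples, there exist $S_n\in\mathcal S$ such that $\pi^{S_n}\to\rho$ in $\cX$ and $\pi^{S_n}$ avoids $\cC$ for all large $n$.
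\end{lem}

\begin{proof}
Choose $R\ge1$ bounding $\|X\|$, $|z|$, and $|w|$ on $\cC$. An element $X\in M$ with $\tau(Xu_g)=0$ for all $g\ne1$ is scalar. So by compactness there are a finite set $F\subset G\setminus\{1\}$ and $\alpha>0$ such that no triple of $\cC$ satisfies
\begin{equation}\label{nearly}
X\in M,\qquad(z-w)\tau(X)=0,\qquad|\tau(Xu_g)|\le\alpha\ \text{ for all }g\in F.
\end{equation}
Choose non-zero projections $p_1,\ldots,p_l\in M$ with sum $1$ such that
\begin{equation}\label{pinch}
\Big\|\sum_{j=1}^lp_ju_gp_j\Big\|_2\le\alpha/R,\qquad g\in F.
\end{equation}
They exist by Lemma \ref{free} with $k=1$. Indeed, for the spectral projections of $y$ corresponding to $l$ equal arcs, the left side equals $l^{-1/2}$ by freeness. It suffices to take $l$ large, lift these projections to $\cN_m$, evaluate at a suitable point, and discard those that vanish.

Exhaust $G$ by finite sets $F_1\subset F_2\subset\cdots$ and fix $n$. For $j=1,\ldots,l$ in turn, apply Lemma \ref{signal} to $p_j$, $R$, and a number $\eta_j<\min\{1/(2n),1/R\}$. Denote the resulting operators by $A_j$ and $x_j$. If each $\eta_j$ is small enough in terms of the previous choices, then
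\begin{equation}\label{quiet}
\|e^{izA_s}x_je^{-izA_s}p_s\delta_g\|<1/n\qquad\text{for } s\ne j,\ g\in F_n,\ |z|\le R.
\end{equation}
Indeed, let $s<j$. The contraction $x_j$ commutes with $M$ and $\|x_j\delta\|<\eta_j$, so it tends to zero strongly as $\eta_j\to0$. It is applied to a compact set of vectors that has already been fixed, and (\ref{quiet}) follows. Now let $s>j$. Then $x_j$ is an already fixed element of $\rho(\C G)$, so $\|e^{izA_s}x_je^{-izA_s}-x_j\|<1/(2n)$ for small $\eta_s$ by Lemma \ref{signal}(1). Also, $\|x_jp_s\delta_g\|=\|p_su_gx_j\delta\|<1/(2n)$.

Put $S_n(z)=e^{iz(A_1+\cdots+A_l)}$. This operator acts on $p_j\ell^2(G)$ as $e^{izA_j}$, and these subspaces reduce $\rho$. Hence $\pi^{S_n}\to\rho$ by Lemma \ref{signal}(1). Write $x_{j,n}(z)=S_n(z)x_jS_n(z)^{-1}$, and note that $x_{j,n}(z)^*=x_{j,n}(\bar z)$. By Lemma \ref{signal}(3) and (\ref{quiet}), as $n\to\infty$,
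\begin{equation}\label{limits}
x_{j,n}(z)p_j\delta\to\sin(z/R)\,p_j\delta,\qquad x_{j,n}(z)p_s\delta_g\to0\quad(s\ne j,\ g\in G),
\end{equation}
in norm and uniformly for $|z|\le R$.

Suppose that for infinitely many $n$ there is $(X_n,z_n,w_n)\in\cC$ with $X_n\in\Hom(\pi^{S_n}_{z_n},\pi^{S_n}_{w_n})$. Along a subsequence, these triples converge to some $(X,z,w)\in\cC$. Since $\pi^{S_n}\to\rho$, we have $X\in M$. As $x_j\in\rho(\C G)$, for every vector $\xi$ we have
$$
\langle X_nx_{j,n}(z_n)p_j\delta,\xi\rangle=\langle X_np_j\delta,x_{j,n}(\bar w_n)\xi\rangle.
$$
Take $\xi=p_s\delta_g$, $s\ne j$, and then $\xi=p_j\delta$. Passing to the limit with the help of (\ref{limits}), we obtain
$$
\sin(z/R)\,p_sXp_j\delta=0\quad(s\ne j),\qquad\big(\sin(z/R)-\sin(w/R)\big)\tau(p_jXp_j)=0.
$$
The sine is injective on the closed unit disc and $z\ne0$. Therefore $X=\sum_jp_jXp_j$ and $(z-w)\tau(X)=0$. By (\ref{pinch}), $|\tau(Xu_g)|=|\tau(X\sum_jp_ju_gp_j)|\le\alpha$ for $g\in F$. Thus $(X,z,w)$ satisfies (\ref{nearly}), a contradiction.
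\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Let $\cX_0$ be the closure of $\{\pi^S\mid S\in\mathcal S\}$ in $\cX$. Every $S\in\mathcal S$ commutes with $\rho(H)$ and satisfies $S(0)=1$ and $S(z)^*=S(\bar z)^{-1}$. Hence every $\pi\in\cX_0$ is a family of uniformly bounded representations satisfying $\pi_0=\rho$ and (b).

Let $\cC$ be a compact set of bad triples. The set of families in $\cX_0$ that avoid $\cC$ is open. Indeed, if $\pi^n\to\pi$, $(X_n,z_n,w_n)\to(X,z,w)$ in $\cC$, and $X_n\in\Hom(\pi^n_{z_n},\pi^n_{w_n})$, then $X\in\Hom(\pi_z,\pi_w)$.

This set is also dense. Given $T\in\mathcal S$, let $\cC'$ be the image of $\cC$ under the map
$$
(X,z,w)\mapsto(T(w)^{-1}XT(z),z,w).
$$
This map is continuous on bounded sets. It is a bijection which fixes every triple with $X\in\C1$ and $(z-w)X=0$. So $\cC'$ is again a compact set of bad triples. Take $S_n$ provided by Lemma \ref{avoid} for $\cC'$. Then $\pi^{TS_n}\to\pi^T$, and $\pi^{TS_n}$ avoids $\cC$ for large $n$.

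For every $R$, the bad triples with $\|X\|,|z|,|w|\le R$ form an open subset of a compact metrizable space. Thus the set of all bad triples is a countable union of compact sets. By the Baire theorem, the families avoiding all bad triples are dense in $\cX_0$. Choose such a family $\pi$ so close to $\rho$ that (a) holds. Then (c) holds whenever $z\ne0$. If $z=0\ne w$, we use the equality $\Hom(\pi_0,\pi_w)^*=\Hom(\pi_{\bar w},\pi_0)$, which follows from (b).

The assertion of (d) about real $z$ follows from (b), (c), and Schur's lemma. Let $z$ be non-real and $\sigma$ unitary. If $Y\in\Hom(\pi_z,\sigma)$, then $Y^*Y\in\Hom(\pi_z,\pi_{\bar z})=0$. Similarly, if $Y\in\Hom(\sigma,\pi_z)$, then $YY^*\in\Hom(\pi_{\bar z},\pi_z)=0$.
\end{proof}

To treat arbitrary groups, we pass to a quotient. We use the transitivity of co-amenability \cite{Eym}: if $H$ is co-amenable in $K$ and $K$ is co-amenable in $G$, then $H$ is co-amenable in $G$.

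\begin{lem}\label{quotient}
Let $H$ be a subgroup of a group $G$ which is not co-amenable. Then $G$ has an ICC quotient in which the image of $H$ is not co-amenable.
\end{lem}

\begin{proof}
Consider the normal subgroups $N$ of $G$ such that $H$ is co-amenable in $HN$. This class is closed under unions of chains, as one sees by taking a weak$^*$ cluster point of invariant means. Let $N$ be a maximal member. By transitivity, $\bar H=HN/N$ is not co-amenable in $\bar G=G/N$. In particular, $\bar G\ne1$.

Suppose that $\bar G$ has a non-trivial finite conjugacy class, and let $Z$ be the normal subgroup it generates. The centralizer of $Z$ has finite index in $\bar G$. Hence $Z$ is virtually abelian, and $\bar H$ induces a finite group $\Phi$ of automorphisms of $Z$. The group $\bar HZ$ acts on $\bar HZ/\bar H\cong Z/(Z\cap\bar H)$ through a quotient of the amenable group $Z\rtimes\Phi$. So $\bar H$ is co-amenable in $\bar HZ$. By transitivity, this contradicts the maximality of $N$.
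\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{quotient} with $H=\{1\}$, and then apply Theorem \ref{family} to the quotient. Pull back to $G$ the representations $\pi_z$ with non-real $z$, $|z|\le1$. Property (c) and the identity $\pi_z(g)^*=\pi_{\bar z}(g^{-1})$ are preserved. The proof of (d) used nothing else, so it applies to every unitary representation $\sigma$ of $G$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{coam} and \ref{rigid}]
Let $H$ be co-amenable and let $\pi$ be uniformly bounded and unitary on $H$. Applying an invariant mean to the functions $gH\mapsto\langle\pi(g^{-1})\xi,\pi(g^{-1})\xi'\rangle$, we get an equivalent $G$-invariant inner product. If $H$ is not co-amenable, Lemma \ref{quotient} and Theorem \ref{family} give a non-unitarizable uniformly bounded representation which is unitary on $H$. This proves Corollary \ref{coam}.

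Unitary representations of amenable groups are rigid \cite[Section 4]{BOT}. If $G$ is non-amenable and ICC, the unitary representations $\pi_t$, $t>0$, converge uniformly to $\rho$ as $t\to0$ and are not equivalent to $\rho$. For an arbitrary countable non-amenable group, we pull these back from a non-amenable ICC quotient.
\end{proof}

\begin{rem}
A non-unitary representation with trivial commutant may still have non-trivial closed invariant subspaces. We do not claim that $\pi_z$ has none for non-real $z$. What Theorem \ref{family} shows is that such a subspace has no closed invariant complement, and that neither the subrepresentation nor the quotient it defines is unitarizable. Our arguments also use discreteness in an essential way, and they do not settle Dixmier's problem for general locally compact groups.
\end{rem}

\end{document}
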